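# Dense self-avoiding polygons are linked

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In 1961, Frisch and Wasserman [FW61] asked how often long ring molecules, closed at random, are knotted or interlocked. The standard model of such a ring is a *self-avoiding polygon*, that is, a simple cycle of $\mathbb Z^3$. Sumners and Whittington [SW88] and Pippenger [Pip89] proved that a single long polygon is knotted with high probability.

Two rings can only be expected to link if something holds them together. Orlandini, Janse van Rensburg, Tesi and Whittington [OJTW94] confined them to a cube and estimated the linking probability by simulation. Let us describe this model. Set $\Lambda=\{1,\dots,L\}^3$. For even $n_1$ and $n_2$, let $\mathcal P(n_1,n_2)$ be the set of pairs $(\pi_1,\pi_2)$ of vertex-disjoint polygons in $\Lambda$ with these lengths, and let $\mathbb P_{n_1,n_2}$ be the uniform measure on it. A pair is *split* if an embedded sphere separates its two polygons, and *linked* otherwise. Its linking number $\mathrm{Lk}$ is defined up to sign.

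The linking probability is expected to tend to one when the cube is crowded. Atapour, Soteros, Ernst and Whittington [ASEW10] proved the analogous statement for two polygons spanning a tube of fixed cross-section. There are also results for random polygons without excluded volume [ABDKS07], and confined lattice knots continue to be studied numerically [JOT26]. For two polygons in a cube, we are not aware of a proof at any density. The difficulty is that they might occupy separate territories and meet only along a surface. A pattern theorem in the manner of Kesten [Kes63] describes the bulk, and says nothing about that surface.

Let $\mu$ be the connective constant of $\mathbb Z^3$. Let $a_k$ be the number of polygons of length $k$ in $\Lambda$, with $a_0=1$, and define
$$Z_L(x)=\sum_k a_kx^k,\qquad f(x)=\limsup_{L\to\infty}\frac{\log Z_L(x)}{L^3},\qquad \rho_c=\inf_{x>1/\mu}\frac{f(x)}{\log(\mu x)}.$$
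One should think of $\rho_c$ as the density at which the dense phase begins.

**Theorem 1.** *We have $\rho_c<1/2$. For every $\varepsilon>0$ there exist $c,C>0$ such that the following holds for large $L$. If $n_1,n_2\ge\varepsilon L^3$ are even and*
$$(\rho_c+\varepsilon)L^3\le n_1+n_2\le(1-\varepsilon)L^3,$$
*then under $\mathbb P=\mathbb P_{n_1,n_2}$,*
$$e^{-CL^2}\le\mathbb P[\text{the pair is split}]\le e^{-cL^2}\qquad\text{and}\qquad\max_k\mathbb P\big[|\mathrm{Lk}|=k\big]\le C/L.\tag{1}$$

In particular, every total density in $[1/2,1)$ is covered. It is predicted that $\rho_c=0$. We do not prove this, and we do not treat full packing. When the length is left free, however, the transition can be located exactly. Let $\mathbb P_x$ be the measure on $\bigcup_n\mathcal P(n,n)$ which gives each pair a probability proportional to $x^{|\pi_1|+|\pi_2|}$.

**Theorem 2.** *If $x<1/\mu$, the pair is linked with $\mathbb P_x$-probability $O(L^{-3})$. If $x>1/\mu$, then $\mathbb P_x$ satisfies (1) for large $L$, with constants depending on $x$.*

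The proof has a deterministic half and a probabilistic half. We first show that if one polygon has a large ball to itself and the other comes near, then a local modification links them, however crowded the surroundings are. We then show that such balls occur all along the interface. For this we use the energy-entropy argument of Duminil-Copin, Kozma and Yadin [DKY14], which rules out holes by filling them with supercritical polygons.

## 2 Rewiring polygons in an octahedron

A *configuration* is a finite union of disjoint polygons, seen as a set of edges. Let $O_r(v)$ and $S_r(v)$ be the ball and the sphere of radius $r$ around $v$ for the graph distance. We omit $v$ when it is the origin. An edge is *inside* a set if both its endpoints belong to that set. No edge is inside $S_r$.

Fix a cube $Q$ centered at the origin, and two pairs $\tau_0,\tau_1$ of disjoint lattice paths crossing $Q$, with the following properties:

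- Corresponding paths have the same endpoints and the same length. Up to isotopy in $Q$, one obtains $\tau_1$ from $\tau_0$ by passing one path once through the other.
- $Q$ contains a ball with a trefoil-knotted hole, disjoint from the paths, and each path runs once through the hole.
- Each path can be lengthened by two, and shortened by two, within $Q$. This is done by adding or removing a *bump*, meaning three sides of a unit square in place of the fourth.

To obtain such pairs, approximate a smooth picture on a fine lattice and equalize the lengths with bumps. Two polygons have a *tie* at $v$ if their edges meeting $v+Q$ are exactly those of $v+\tau_0$ or of $v+\tau_1$, and the two paths belong to different polygons.

**Lemma 3.** *Two polygons with a tie are linked.*

**Proof.** The complement in $S^3$ of the ball with a hole is a knotted solid torus $V$, in which each polygon has winding number $\pm1$. Hence $\partial V$ is incompressible in the complement of the link. By the usual innermost-circle argument, a split link would have a splitting sphere disjoint from $\partial V$. This sphere would bound a ball in $V$ containing one of the polygons, whose winding number would then be zero. ∎

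**Proposition 4.** *There exists $r_0$ such that the following holds for $r\ge r_0$. Let $\pi_1,\pi_2$ be disjoint polygons, neither contained in $O_r$. Assume that $\pi_1$ meets $O_{r-2}$, and that $\pi_2$ meets $S_{r-1}$ but not $O_{r-2}$. Then each polygon can be modified inside $O_r$ so as to obtain two disjoint polygons with a tie at the origin.*

Let $\sigma$ be the first coordinate axis, with a bump in place of the edge $\{e_1,2e_1\}$. A configuration has a *seed* at $v$ if its edges meeting $O_{r_0}(v)$ are exactly those of $v+\sigma$. A seed can also be lengthened or shortened by two.

**Proposition 5.** *There exists $r_1>r_0$ such that the following holds for $r\ge r_1$. If a configuration meets $O_{r-1}$, then by changing edges inside $O_r$ one can replace all the polygons meeting $O_{r-1}$ by a single polygon with a seed at the origin.*

Both propositions are proved by erasing the contents of the octahedron and pushing the loose ends inwards. Consider a set of edges with all degrees at most two. An *end* is a vertex of degree one, and two ends are *mates* if they belong to the same path. At most one path is declared *protected*, and so are its ends.

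To *move* an end is to add an edge from it to a neighbor of degree zero or one. In the second case the move is a *join*. It is *legal* only if the two ends are unprotected and are not mates at that moment. Legal moves create no cycle, and they keep the protected path separate from the others.

The signs of the coordinates divide $\mathbb Z^3\setminus\{0\}$ into eight open octants, twelve open quarter-planes and six half-axes. The following definitions are understood up to lattice symmetries. A *row* is a sequence $b_1,\dots,b_k$ of vertices of $S_r$, lying in one octant or quarter-plane, with $b_{i+1}=b_i+e_1-e_2$. Its *gaps* are the vertices
$$u_i=b_i-e_2=b_{i+1}-e_1\in S_{r-1},\qquad 1\le i<k.$$
To move the ends *towards $b_j$* is to move $b_i$ to $u_i$ for $i<j$, and to $u_{i-1}$ for $i>j$. This uses each gap at most once. Here and below, instructions concerning a vertex which is not an end are ignored.

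**Lemma 6.** *Suppose that the gaps of a row are unoccupied, and that the row contains either a vertex which is not an end or three consecutive unprotected ends. Then its ends can be moved legally into its gaps. The second hypothesis always holds if $k\ge9$.*

**Proof.** If $b_j$ is not an end, move the ends towards it. Otherwise, among three consecutive unprotected ends there are two consecutive ones, $b_j$ and $b_{j+1}$, which are not mates. Join them at $u_j$ and move the others towards them. For the last statement, recall that at most two ends are protected. ∎

A *triangle* is a set $\{v\in S_r:v_1>p_1,\ v_2>p_2,\ v_3>p_3\}$ with $p_1,p_2,p_3\ge0$. From top to bottom it consists of horizontal rows of lengths $1,\dots,n$, and we call $n$ its *size*. Its *shadow* is the subset of $S_{r-1}$ given by the same inequalities, which is the set of all gaps of these rows. We will use two facts:

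- All neighbors in $S_r$ of a vertex of the shadow belong to the triangle.
- The $i$-th vertex of row $k$ lies directly above the $i$-th gap of row $k+1$.

**Lemma 7.** *If a triangle has size at least $28$ and its shadow is unoccupied, then its ends can be moved legally into its shadow. Moreover, the first $28$ rows use only their own gaps.*

**Proof.** Choose $k\in\{20,23,26\}$ such that rows $k-1$, $k$ and $k+1$ contain no protected end. Move the ends of rows $1,\dots,k-1$ straight down.

In row $k$, move $b_{10}$ down. Then move the other ends, one at a time, towards $b_{10}$, with one exception: if the intended gap holds the mate of the end, move the end down instead. Call an end that went down for this reason *safe*. Its mate sits in a gap that will not be used again, so any end of row $k+1$ can legally join it.

In row $k+1$, every gap except possibly $u_{10}$ is now empty or holds a safe end. One of the vertices $b_{10},b_{11}$ of this row is not the mate of an end at $u_{10}$. Move that one to $u_{10}$. Move the other one, call it $b_q$, down, and move the remaining ends towards $b_q$. All these moves are legal.

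In row $k+2$, only the gap $u_q$ may be occupied. Apply Lemma 6 to $b_1,\dots,b_q$ and to $b_{q+1},\dots,b_{k+2}$. Finally, apply it to each later row. ∎

**Lemma 8.** *Let $R\ge30$ and $r\ge30R$. Suppose that no edge is inside $O_r$ and that all ends lie on $S_r$. By legal moves inside $O_r$, all ends can be brought to the surface of $[-R,R]^3$, at points having two coordinates smaller than $30$ in absolute value. No other vertex of this cube becomes occupied.*

**Proof.** We pass from one sphere to the next by treating separately the octants (Lemma 7), the quarter-planes (Lemma 6) and the half-axes.

Suppose that all ends satisfy $\min(|v_1|,|v_2|)\le A$, where $A\ge30$. In each horizontal row of length $k>28$, apply Lemma 6 separately to the first $\min(A,\lfloor k/2\rfloor)$ vertices and to the last $\min(A,\lceil k/2\rceil)$ vertices. These two pieces contain all the ends of the row. The new ends then satisfy $\min(|v_1|,|v_2|)\le A-1$; for the gaps of shorter rows this is automatic. Thus, after at most $r/2$ steps, all ends satisfy $\min(|v_1|,|v_2|)<30$.

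Our moves never increase the absolute value of a coordinate, so this property persists. Repeat the procedure for the two other pairs of coordinates. We reach a sphere of radius at least $r/8>3R$ on which every end has two coordinates smaller than $30$ in absolute value. Now move each end in a straight line to the cube, along its third coordinate. These segments are disjoint. ∎

The positions of the ends on the faces now range over a finite set that does not depend on $R$. Place a fixed pattern, such as $\tau_0$ or a piece of $\sigma$, at the center. If $R$ is large enough, any pairing of these ends and the ends of the pattern can be realized by disjoint paths in the rest of the cube. Indeed, the strands entering through a face can be fanned out, one coordinate at a time and with the outermost strands turning first, until they are far apart. The pairing is then realized by disjoint smooth arcs, and hence by lattice paths at a large enough scale. We call this step a *completion*.

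**Proof of Proposition 5.** Erase the edges inside $O_r$. The polygons meeting $O_{r-1}$ disappear or become unions of paths with ends on $S_r$, and the others are unchanged. Apply Lemma 8. Then choose a completion that strings the paths (if any) and the seed into a single polygon. ∎

**Proof of Proposition 4, step 1: reduction.** Color $\pi_1$ red and $\pi_2$ blue. It is enough to reach a state with no edge inside $O_{r-1}$, consisting of one blue path and some red paths, all with ends on $S_{r-1}$. Indeed, we may then protect the blue path and apply Lemma 8. A completion closes the blue path through one strand of $\tau_0$ and the red paths through the other.

Suppose first that a blue vertex of $S_r$ has both its edges going to $S_{r-1}$. Erasing these two edges and all edges inside $O_{r-1}$ gives the required state.

Otherwise, erase all edges inside $O_r$ and call the resulting ends *tokens*. Move each token along the edge that it has just lost. The red edges now form paths with ends on $S_{r-1}$, and the blue polygon is entirely restored. Each blue vertex of $S_{r-1}$ has received two tokens; we call it a *corner*. We must redirect some tokens so that exactly one corner is undone, while every new join is a legal join of red ends. Withdrawing the move of a red token is always harmless.

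**Step 2: three ways to undo a corner.**

(a) *A triangle of size at least $28$ has no corner in its shadow, but contains a blue token.* Withdraw the moves of its red tokens, which empties the shadow. Withdraw also the move of one blue token, and protect the blue path. Lemma 7 finishes the job.

If such a triangle contains no blue token, the same operation sends all its tokens into its own shadow. We then say that it has been *cleared*.

(b) *The gaps of a row of length $k\ge9$ have received tokens from that row only, and one gap $u_j$ is a corner.* By symmetry, assume $j\le k/2$. Let $b_{j+2},\dots,b_t$ be the maximal run of tokens, possibly empty, such that $b_i$ was moved to $u_{i-1}$. Each of them is alone in its gap, and is therefore red. Withdraw their moves and redirect $b_{j+1}$ to $u_{j+1}$. If $t<k$, move each $b_i$ of the run to $u_i$, which is free. If $t=k$, the run contains at least three tokens, and Lemma 6 applies to it.

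(c) *An octant, whose triangle has size $n=r-2$, contains more than $n$ corners.* Take the positive octant. For each token $b$ that was moved horizontally to a vertex $u$ of the shadow, draw an arrow from $u$ to $b-e_3$. Each arrow descends one level, and distinct arrows have distinct heads, so the arrows form a forest. A vertex that received a token from directly above is not the head of any arrow.

Call an arrow *blocked* if some directed path beginning with it reaches height zero. The blocked arrows form a forest with at most $n$ leaves, all at height zero. Every corner emits an arrow, and a corner that emits only one has received a token from above. So a corner all of whose arrows are blocked is a root or a branch point of this forest. As in [BK89], there are no more such vertices than leaves. Hence some corner emits an unblocked arrow.

Choose a lowest such corner and an unblocked arrow leaving it. All arrows descending from this one are unblocked, so no other corner lies in its subtree. Redirect straight down the token of this arrow and the tokens of all its descendants. Each head loses all the tokens that it had received and gains exactly one. No join is created, and exactly one corner is undone.

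**Step 3: conclusion.** Suppose that some octant contains a corner. By (c), we may assume that it contains at most $n$ of them. Its triangle contains of order $n^2$ triangles of size $28$ with disjoint shadows. For large $r$, one of these has no corner in its shadow. Enlarge it by decreasing $p_1$, $p_2$ or $p_3$ one unit at a time, and stop just before the shadow acquires a corner. We obtain a triangle with no corner in its shadow, bordered by a row with a corner among its gaps. If the triangle contains a blue token, use (a). If not, clear it and apply (b) to the bordering row.

Suppose now that no octant contains a corner. Either (a) applies to one of the eight triangles, or we can clear them all. In the latter case, the gaps of each quarter-plane receive tokens only from that quarter-plane. If one of these gaps is a corner, use (b). Otherwise there is a corner on a half-axis, and one of its two tokens lies in a quarter-plane. Withdraw the move of this token and those of the red tokens of its row, and apply Lemma 6. ∎

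**Remark 9.** It is not enough to assume that both polygons visit the octahedron. Fill a region with vertical lines, colored like a checkerboard. In any local modification, the highest horizontal edge would join lines of different colors. Thus no modification keeps the two polygons apart.

## 3 Proof of the main results

For a set $\mathcal B$ of configurations or of pairs in $\Lambda$, let $w(\mathcal B)$ be the sum of $x^{\text{length}}$ over $\mathcal B$, and write $Z=Z_L(x)$. We will often use the following observation. If a map changes only edges from a given set of size $s$, then $w(\mathcal B)$ is at most $C^s$ times the weight of the image of $\mathcal B$. Constants may change from line to line, and are uniform over $x$ in compact subsets of $(1/\mu,\infty)$. Throughout, $L$ is large.

All we need to know about the lengths is that, for some supercritical $x$, prescribing them has a cost of surface order.

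**Theorem 10.** *Let $1/\mu<x_0\le x_1$ and $\varepsilon,K>0$. There exist $c,C>0$ with the following property. If $n_1,n_2\ge\varepsilon L^3$ and*
$$w\big(\mathcal P(n_1,n_2)\big)\ge e^{-KL^2}Z\tag{2}$$
*for some $x\in[x_0,x_1]$, then $\mathbb P_{n_1,n_2}$ satisfies both upper bounds in (1).*

Three lemmas are needed to deduce the main results. The first is a form of the positivity of the supercritical free energy [Mad95]; compare [DKY14, Proposition 3].

**Lemma 11.** *For $x>1/\mu$ and large $r$, the polygons in $O_r$ passing through the origin have total weight at least $e^{cr^3}$. In particular, $Z\ge e^{cL^3}$.*

**Proof.** There are $\mu^{n+o(n)}$ bridges of length $n$ in the direction $e_1$ [HW62]. Fix $n$ and a point $(h,u)\in\mathbb Z\times\mathbb Z^2$ such that those ending at $(h,u)$ have total weight at least $2$. Follow one of them by a bridge with displacement $(h,-u)$. This gives a family of bridges from $0$ to $2he_1$, of weight at least $4$, staying within distance $n$ of the axis.

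Concatenate $\lfloor r/(10h)\rfloor$ such bridges into a chain. Place of order $r^2$ independent parallel chains in $O_r$, one of them starting at the origin. They can be joined at their extremities into one polygon using $O(r^2)$ further edges. ∎

A *slab* is a union of six consecutive layers of $\Lambda$, perpendicular to one of the axes.

**Lemma 12.** *Let $T$ be a slab, and consider a set of edges with none inside $T$, such that every vertex outside $T$ has degree zero or two. The paths on either side of $T$ can be joined into one polygon using only the three nearest layers of $T$. The two polygons so obtained can be merged into one, which contains a full layer of $T$.*

*Consequently, a configuration of at most three polygons can be turned into a single polygon by changes in at most four slabs, and such configurations have total weight at most $e^{CL^2}Z$.*

**Proof.** Fix a Hamiltonian path of the first layer of $T$. The ends lie on it, and their number is even. Join the first to the second, the third to the fourth, and so on, along this path. Put a copy of the whole path in the second layer, and close it through the third layer. Each polygon just formed has an edge parallel and adjacent to an edge of this copy. Exchanging these two edges for the other two sides of their unit square merges the polygons. Do the same symmetrically on the other side. One more exchange, between the third and fourth layers, merges the two sides.

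For the consequence, start with any slab. As long as another polygon remains, use a slab that meets it and is perpendicular to the previous slab. This slab also meets the full layer created at the previous step. ∎

**Lemma 13.** *Let $n_1,n_2\ge5L^2$ be even, $n=n_1+n_2$ and $K\ge20$. There is a map, at most $e^{C(K)L^2}$-to-one, from the polygons with length between $n+20L^2$ and $n+KL^2$ to the split pairs of $\mathcal P(n_1,n_2)$.*

**Proof.** Keep the largest number of bottom layers containing at most $n_1-3L^2$ vertices of the polygon. Similarly, keep the largest number of top layers containing at most $n_2-3L^2$. The layers in between contain between $26L^2$ and $(K+8)L^2$ vertices, so there are at least $26$ of them.

Erase this middle part. It consists of paths of total length $O(L^2)$ starting on two given layers, so it can be described with $O(L^2)$ bits. Close the bottom part using Lemma 12. The resulting polygon has length between $n_1-3L^2$ and $n_1$, and a snake-shaped detour in the next ten layers brings it to exactly $n_1$. Do the same at the top. A plane separates the two polygons. ∎

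**Proof of Theorem 1 given Theorem 10.** We first bound $\rho_c$. Write $1/2=st$ with $s^2=1/6$ and $t^2=3/2$. Reveal a configuration vertex by vertex in lexicographic order, charging each edge $s$ at its first endpoint and $t$ at its second. A vertex that has already received zero, one or two edges contributes at most $1+3s^2$, $3st$ or $t^2$ respectively. Each of these equals $3/2$, so $f(1/2)\le\log(3/2)$. Since $\mu>9/2$ [HSS93],
$$\rho_c\le\frac{\log(3/2)}{\log(\mu/2)}<\frac12.$$

Let $n=n_1+n_2$ and $n'=n+C_0L^2$, where $C_0$ is a large absolute constant. A supporting line at $n'$ of the concave envelope of $\log a_k$ provides $x>0$ and two maximizers $n_-\le n'\le n_+$ of $k\mapsto a_kx^k$.

This $x$ stays in a compact subset of $(1/\mu,\infty)$. Indeed, there is a polygon of length at least $(L-1)^3$, while $n_-\le(1-\varepsilon/2)L^3$ and $a_{n_-}\le8^{L^3}$. This bounds $x$ from above. For the lower bound, fix $y>1/\mu$ with $f(y)<(\rho_c+\varepsilon/2)\log(\mu y)$. Since $a_{n_+}x^{n_+}\ge1$, we have $Z_L(y)\ge(y/x)^{n_+}$. If $x<y$, it follows that
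$$(\rho_c+\varepsilon)\log(y/x)\le(\rho_c+\varepsilon/2)\log(\mu y),$$
which keeps $x$ away from $1/\mu$.

Take polygons $\pi_+,\pi_-$ of lengths $n_+,n_-$, and a horizontal slab. Combine the part of $\pi_+$ below the slab with the part of $\pi_-$ above it, and combine the two remaining parts in the same way. Lemma 12 turns each combination into a single polygon. As the slab rises through the cube, the length of the first passes from $n_-+O(L^2)$ to $n_++O(L^2)$ in steps of $O(L^2)$. For some position it is therefore $n'+O(L^2)$, with an absolute implied constant.

Let $\mathcal B$ be the set of polygons with length in this range. The original pair can be recovered from the new pair and $O(L^2)$ bits, so
$$\Big(\frac{Z}{L^3+1}\Big)^2\le a_{n_-}x^{n_-}\,a_{n_+}x^{n_+}\le e^{CL^2}\,w(\mathcal B)\,Z.$$
If $C_0$ is large enough, Lemma 13 applies to $\mathcal B$. The split pairs of $\mathcal P(n_1,n_2)$ thus have weight at least $e^{-CL^2}Z$. This gives (2). It also gives the lower bound in (1), since $w(\mathcal P(n_1,n_2))\le e^{CL^2}Z$ by Lemma 12. ∎

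**Proof of Theorem 2 given Theorem 10.** Let $x<1/\mu$. Pairs of unit squares already have weight at least $cL^6$. Two linked polygons of length $n$ are within distance $O(n)$ of each other, so linked pairs have weight at most $L^3\sum_n\mu^{2n+o(n)}x^{2n}=O(L^3)$.

Let $x>1/\mu$. By Lemma 11 and the bound $a_k\le L^36^k$, a maximizer of $a_kx^k$ is of order $L^3$. Lemma 13 then shows that split pairs of equal length have weight at least $e^{-KL^2}Z$ for some $K$. The lower bound in (1) follows as before.

The values of $n$ with $w(\mathcal P(n,n))<e^{-(K+1)L^2}Z$ have total probability at most $L^3e^{-L^2}$. Every other value is at least $\varepsilon L^3$ for some $\varepsilon(x)>0$, again by Lemma 11. Apply Theorem 10 to each of them. ∎

It remains to prove Theorem 10. Let $m$ be an odd integer and $D$ a multiple of $m$. Set $M=\lfloor L/D\rfloor-20$, and let $\Lambda'\subset\Lambda$ be a cube of side $MD$ at distance at least $8D$ from the boundary. Divide $\Lambda'$ into $M^3$ *blocks* of side $D$, and these into cubes of side $m$, whose centers we call *sites*. From now on, only seeds and ties located at sites are counted. We take $m$ large enough for those at different sites to be disjoint. A set of blocks, or of vertices, is *$*$-connected* if it is connected when diagonal neighbors count as adjacent.

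**Proposition 14.** *Let $\alpha,K>0$. One can choose $m$ and $D$ so that the following holds for all configurations of two polygons outside a set of weight $e^{-KL^2}Z$. In every $*$-connected set of at least $\alpha M^2$ blocks, the proportion of blocks without a seed is less than $\alpha$.*

**Proof.** Fix a $*$-connected set $\Sigma$ of $k$ blocks and a subset of at least $\alpha k$ of them. Let $F$ be the set of sites in this subset, so that $|F|\ge\alpha k(D/m)^3$. Let $r=\lfloor m/3\rfloor$, which we take at least $r_1$. Call a site $v$ *vacant* if the configuration avoids $O_{r-1}(v)$. Let $Z_3$ be the weight of configurations of at most three polygons.

**Claim.** *For suitable $m$ and all large $D$, the configurations of two polygons with no seed in $F$ have weight at most $2e^{-c|F|}Z_3$, where $c$ does not depend on $D$.*

**Proof of the claim.** Suppose first that the vacant sites of $F$ form a given set $F'$ with $|F'|\ge|F|/2$. In each $O_{r-1}(v)$ with $v\in F'$, add a polygon through $v$. By Lemma 11, this multiplies the total weight by at least $e^{cm^3|F|}$.

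Since $\Sigma$ is $*$-connected, we can fix a lattice walk in $\Lambda'$ which starts in $F'$, visits all of $F'$, and has length at most $Cm|F|+CDk$. For large $D$ this is at most $Cm|F|$. Apply Proposition 5, with radius $r_1$, at the successive vertices of the walk. Each application produces a polygon through the current vertex, which takes part in the next application. In the end all the added polygons have been merged into one, so at most three polygons remain.

Only $Cm|F|$ specified edges are affected by the merging. Summing over $F'$, the configurations in this first case have weight at most
$$2^{|F|}\,e^{Cm|F|-cm^3|F|}\,Z_3\le e^{-|F|}Z_3,$$
provided $m$ is large. We now fix $m$.

Suppose next that at least half the sites of $F$ are not vacant. For any set $J$ of such sites, apply Proposition 5 with radius $r$ at each site of $J$. The octahedra are disjoint, and the number of polygons does not increase. The set $J$ can be read off the result, as the set of seeds in $F$. Each site of $J$ costs a factor $1/p$ depending only on $m$ and $x$. Summing over $J$, the configurations in this second case have weight at most $(1+p)^{-|F|/2}Z_3$. ∎

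There are at most $M^3C^k$ choices for $\Sigma$ and its subset. By the claim and Lemma 12, the exceptional configurations have weight at most
$$e^{CL^2}Z\sum_{k\ge\alpha M^2}2M^3C^k\,e^{-c\alpha k(D/m)^3}.$$
Since $M^2D^3\ge DL^2/4$, this is at most $e^{-KL^2}Z$ once $D$ is large. ∎

**Proof of Theorem 10.** We may assume $\varepsilon<1$. Apply Proposition 14 with $\alpha=\varepsilon^2/100$ and with $K+1$ in place of $K$. By (2), its conclusion fails with probability at most $2e^{-L^2}$, and we assume from now on that it holds. Call a seed a *contact* if the polygon to which it does not belong passes within distance $7D$ of its site.

**Step 1: there are many contacts.** A breadth-first search started from both polygons partitions $\Lambda$ into connected sets $W_1\supset\pi_1$ and $W_2\supset\pi_2$, with each vertex assigned to a nearest polygon. Let $I$ be the set of vertices of $W_1$ adjacent to $W_2$. When a box is partitioned into two connected sets, this boundary is $*$-connected [Tim13]. The distances from a vertex of $I$ to the two polygons differ by at most $2$. Hence every seed in a block meeting $I$ is a contact.

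Let $\Sigma_0$ be the set of blocks meeting $I$. Each $W_i$ has density at least $\varepsilon/2$ in $\Lambda'$, so two independent uniform vertices of $\Lambda'$ lie in different parts with probability at least $\varepsilon^2/2$. Join them by three segments parallel to the axes. Each segment lies on a uniformly distributed line. For some axis, therefore, a proportion at least $\varepsilon^2/6$ of the lines of $\Lambda'$ meet $I$. This gives $|\Sigma_0|\ge\varepsilon^2M^2/6$.

The blocks meeting the nearest-point projection of $I$ onto $\Lambda'$ form a $*$-connected set $\Sigma\supset\Sigma_0$, with
$$|\Sigma|\le|\Sigma_0|+6M^2\le37|\Sigma_0|/\varepsilon^2.$$
Fewer than $\alpha|\Sigma|<|\Sigma_0|/2$ of these blocks lack a seed. So there are at least $aL^2$ contacts, for a constant $a>0$.

**Step 2: turning contacts into ties.** Let $\kappa>0$ be small and $A\ge1/\kappa$, and set $j=\lceil\kappa A\rceil$. Let $\mathcal B(A,\kappa)$ be the set of pairs in $\mathcal P(n_1,n_2)$ with at least $A$ contacts and at most $j$ ties. The constants below do not depend on $\kappa$.

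For each such pair, fix $A'=\lceil cA\rceil$ contacts at mutual distance greater than $20D$, and choose $j$ of them uniformly at random. Each choice has probability $\binom{A'}{j}^{-1}\le(C\kappa)^j$. At each chosen site apply Proposition 4, taking for $r-1$ the distance to the other polygon. By the definitions of a seed and a contact, $r_0<r\le7D+1$.

Every edge outside the modified octahedra stays in the same polygon. The new pair therefore has at most $Cj$ ties, and the chosen sites are among them. Given the new pair, there are thus at most $C^j$ possibilities for the chosen sites and the original pair. The lengths have changed by at most $Cj$. With Lemma 12, we obtain
$$w\big(\mathcal B(A,\kappa)\big)\le(C\kappa)^j\,e^{CL^2}Z.\tag{3}$$

**Step 3: both lengths can be adjusted.** Say that a polygon *owns* a site if there is a tie there, or a seed belonging to that polygon. At such a site its length can be raised or lowered by two.

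By Proposition 14, all but $\alpha M^3$ blocks have a seed. The polygon $\pi_i$ meets at least $\varepsilon M^3/2$ blocks, and hence at least $\varepsilon M^3/4$ blocks with a seed. Each of these seeds either belongs to $\pi_i$ or is a contact. So $\pi_i$ owns at least $\varepsilon M^3/8$ sites, or there are at least $\varepsilon M^3/8$ contacts.

In the second case, (2) and (3), with $A=\varepsilon M^3/8$ and $\kappa$ small, give at least $\kappa A$ ties, except on an event of probability $e^{-cL^3}$. We may therefore assume that each polygon owns at least $bL^3$ sites, for a constant $b>0$.

**Step 4: there are many ties.** Take $A=aL^2$ and a new value of $\kappa$. Let $\mathcal B'$ be the set of pairs in $\mathcal B(A,\kappa)$ in which each polygon owns at least $bL^3$ sites. Perform the random modification of step 2. The length of $\pi_i$ now differs from $n_i$ by $2k_i$, where $0\le k_i\le Cj$.

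We restore the lengths by adding or removing bumps, as in [Kes63]. For each polygon, reserve $B=\lfloor bL^3/4\rfloor$ sites that it owns, away from the modified octahedra and with the two sets disjoint. Adjust $\pi_i$ at $k_i$ of its reserved sites, chosen uniformly. The result lies in $\mathcal P(n_1,n_2)$. It still has at most $Cj$ ties, including those at the $j$ chosen contacts.

Each pair of $\mathcal B'$ has now spread a unit mass over $\mathcal P(n_1,n_2)$. The total mass received by any one pair is at most
$$(C\kappa)^j\sum_{k_1,k_2\le Cj}\ \prod_{i=1,2}C^{k_i}\binom{L^3}{k_i}\binom{B}{k_i}^{-1}\le(C'\kappa)^j,$$
because $\binom{L^3}{k}/\binom Bk\le(8/b)^k$ for $k=O(L^2)$. Choosing $\kappa$ small gives $\mathbb P_{n_1,n_2}[\mathcal B']\le e^{-j}$. Together with steps 1 and 3, this shows that
$$\mathbb P_{n_1,n_2}\big[\text{there are fewer than }\kappa aL^2\text{ ties}\big]\le e^{-cL^2}.$$

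**Step 5: conclusion.** The bound on the probability of being split follows from Lemma 3. For the linking number we switch crossings, as was done for tubes in [ASEW10]. Condition on the set of ties and on the polygons outside the corresponding cubes, and orient the polygons. The ties are then independent, each equally likely to be of type $\tau_0$ or $\tau_1$. Changing one type changes $\mathrm{Lk}$ by $\pm1$, with a sign that does not depend on the other types.

When there are $G$ ties, $\mathrm{Lk}$ is thus a constant plus a binomial variable with parameters $G$ and $1/2$. It takes any given value with probability at most $C/\sqrt G$, and this is at most $C/L$ when $G\ge\kappa aL^2$. ∎

## 4 Questions

Theorem 1 leaves out the two ends of the range of densities. At the lower end, what is missing is the continuity of the transition to the dense phase.

**Problem 15.** Show that $\rho_c=0$, so that Theorem 1 holds at every density in $(0,1)$.

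At the upper end, our modifications are not available, since they leave vertices unvisited.

**Problem 16.** Does (1) hold when $n_1=n_2=L^3/2$?

Our argument uses only an interface of area $L^2$. Typical polygons should interpenetrate, and their linking number should then be much larger than our bound suggests.

**Problem 17.** Under the assumptions of Theorem 1, show that the number of ties is typically of order $L^3$, and find the order of $|\mathrm{Lk}|$.
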